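\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\Ends}{\mathrm{Ends}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\St}{\mathrm{Stable}}
\newcommand{\join}{\mathrel{\downarrow}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{The Ends of a Petri Net,\\ and the Existence of Semilinear Home-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a finite transition system, every configuration can reach a bottom strongly connected component, and these components determine all home-spaces. A Petri net may have no such component. We show that it always has an effective substitute. For every net one can construct a semilinear set of configurations that is reachable from everywhere, cannot be left, and on which having a common successor is a Presburger-definable equivalence. We call the classes of this equivalence the ends of the net.

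We use the ends to answer a question of Jan\v{c}ar and Leroux. It is decidable, and Ackermann-complete, whether the reachability set of a marked net contains a semilinear home-space. This holds exactly when the reachable ends form a semilinear set. Under the same condition the home-space problem becomes decidable for targets that are reachability sets of other nets, although it is undecidable for such targets in general.
\end{abstract}

\section{Introduction}

A set $H$ of states is a \emph{home-space} for a set $X$ if no execution starting in $X$ can destroy the possibility of reaching $H$. Liveness, reversibility and the absence of blocking are properties of this kind. In a finite system they are all understood in one way: $H$ is a home-space for $X$ exactly when it meets each bottom strongly connected component (SCC) reachable from $X$.

For Petri nets this picture breaks down. The net whose only action adds a token has no bottom SCC at all. Where bottom SCCs exist, they are well understood through Leroux's work on mutual reachability~\cite{Ler13a,Ler22a}. Best and Esparza~\cite{BE16} used this to decide whether a marked net has a home state.

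Jan\v{c}ar and Leroux~\cite{JL24}, extending a result of de Frutos Escrig and Johnen~\cite{FJ89}, proved that the home-space problem is decidable and Ackermann-complete for semilinear $X$ and $H$. Their tool is a semilinear \emph{non-reachability core}, constructed separately for each target $H$. They also showed that the problem is undecidable when $H$ is the reachability set of a second net. Their paper closes with a question in which the target is not given: can we decide whether the reachability set of a marked net \emph{contains} a semilinear home-space? A positive instance is a net whose behaviour, however complicated, can always be steered into a set of reachable configurations that has a Presburger description.

\medskip\noindent\emph{Our contribution.}
We give a counterpart of the decomposition into bottom SCCs that applies to all Petri nets and does not depend on any target. Every net has an effectively constructible semilinear set $\vec Z$ that is closed under steps, is reachable from all configurations, and splits into \emph{ends}. Two configurations of $\vec Z$ lie in the same end when they have a common successor. This equivalence is effectively semilinear, although reachability inside one end need not be semilinear. The proof singles out the steps after which the previous configuration can still be covered. These steps form a confluent Petri net, and every net can be driven into a region where it has no other steps.

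We then prove that the reachability set contains a semilinear home-space if, and only if, the reachable ends form a semilinear set. This answers the question above: the problem is decidable and Ackermann-complete. The same condition makes the undecidable variant from~\cite{JL24} decidable. Finally, we show that the home-space problem is decidable for all targets definable in the branching-time logic EF, even though membership in such targets is undecidable.

Several ingredients come from earlier work. Recoverable steps are a covering version of the domains of reversibility in~\cite{Ler13a}. Driving a net into a region where some places can be pumped and the others stay in a bottom component is an idea used in~\cite{Ler22b}. We use cores~\cite{JL24}, flatness~\cite{Ler13b}, and the decidability of semilinearity~\cite{Hau90,GRE23,GCL25} as black boxes. The last of these cannot be avoided, since our problem turns out to subsume it.

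\medskip\noindent\emph{Organization of the paper.}
Section~\ref{sec:general} introduces ends for general transition systems. Section~\ref{sec:results} recalls the facts that we use and states the main results. Section~\ref{sec:hard} gives the lower bounds. Section~\ref{sec:ends} constructs the ends of a Petri net, and Section~\ref{sec:decid} derives decidability. Section~\ref{sec:complexity} proves the Ackermannian upper bound, and Section~\ref{sec:targets} treats targets that are not semilinear. Section~\ref{sec:concl} adds some remarks.

\section{A General Approach via Ends}\label{sec:general}

We fix a transition system $(S,\rightarrow)$ with reachability relation $\reach$. For $X\subseteq S$, the set $\post^*(X)$ consists of the states reachable from $X$, and $\pre^*(X)$ of the states that can reach $X$. We use the following notions.
\begin{itemize}
\item $X$ is \emph{inductive} if $\post^*(X)=X$.
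\item $H$ is a \emph{home-space} for $X$ if $\post^*(X)\subseteq\pre^*(H)$.
\item $C$ is a \emph{core} for $H$ if $C\subseteq S\smallsetminus\pre^*(H)\subseteq\pre^*(C)$.
\item States $s,t$ are \emph{joinable}, written $s\join t$, if $\post^*(s)\cap\post^*(t)\neq\emptyset$.
\item A state $s$ is \emph{confluent} if every two states in $\post^*(s)$ are joinable.
\item A \emph{terminal set} is an inductive set of confluent states that is a home-space for $S$.
\end{itemize}

Given a terminal set $Z$, we put
\[
\Ends(X)=Z\cap\pre^*(\post^*(X)).
\]
For $Y\subseteq Z$ we put $[Y]=\{z\in Z\mid z\join y\text{ for some }y\in Y\}$.

\begin{prop}\label{prop:general}
Let $Z$ be a terminal set, and let $X,H\subseteq S$.
\begin{enumerate}
\item The relation $\join$ is an equivalence on $Z$, and its classes are inductive.
\item $\Ends(X)=[Z\cap\post^*(X)]$.
\item $H$ is a home-space for $X$ if, and only if, $\Ends(X)\subseteq\pre^*(H)$.
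\item If $H$ is a home-space for $X$ and $H\subseteq\post^*(X)$, then $\Ends(X)=[Z\cap H]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Reflexivity and symmetry are clear. Let $r\join s\join t$ in $Z$. Take a state $u$ reachable from both $r$ and $s$, and a state $v$ reachable from both $s$ and $t$. Since $s$ is confluent, we have $u\join v$, and hence $r\join t$. A state reachable from $z\in Z$ lies in $Z$ and is joinable with $z$, so the classes are inductive.

(2) If $z\in Z$ reaches $y\in\post^*(X)$, then $y\in Z$ and $z\join y$. Conversely, let $z\join y$ with $y\in\post^*(X)$. A state reachable from both lies in $\post^*(X)$, so $z\in\pre^*(\post^*(X))$.

(3) If $\post^*(X)\subseteq\pre^*(H)$, then $\Ends(X)\subseteq\pre^*(\post^*(X))\subseteq\pre^*(H)$. For the converse, every state in $\post^*(X)$ can reach $Z\cap\post^*(X)$, which is a subset of $\Ends(X)$.

(4) The inclusion $\supseteq$ follows from (2). By (3), every $z\in\Ends(X)$ reaches some $h\in H$. Then $h\in Z$ and $z\join h$.
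\end{proof}

We call the classes of $\join$ on $Z$ the \emph{ends} of the system. Thus $\Ends(X)$ is the union of the ends reachable from $X$. The choice of $Z$ is inessential, since the intersection of two terminal sets is terminal and meets every class of each of them.

In a finite system the union of the bottom SCCs is a terminal set, and its ends are these SCCs. An infinite system need not have a terminal set, as the infinite binary tree shows.

\section{Basic Notions, and Main Results}\label{sec:results}

\paragraph{Petri nets.}
A \emph{Petri net} $A$ of dimension $d$ is a finite set of \emph{actions} $a=(\vec a_-,\vec a_+)\in\N^d\times\N^d$. Its \emph{configurations} are the vectors in $\N^d$, whose components are called \emph{places}. Its \emph{steps} are $\vec x+\vec a_-\xrightarrow{a}\vec x+\vec a_+$ for $\vec x\in\N^d$. Nets are monotone: $\vec x\xrightarrow{\sigma}\vec y$ implies $\vec x+\vec u\xrightarrow{\sigma}\vec y+\vec u$ for all $\vec u\in\N^d$.

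We write $\post^*_A$ and $\pre^*_A$ when the net has to be named. The $i$th unit vector is $\vec e_i$. A configuration is \emph{dead} if it enables no action. An action is \emph{guarded} by a place if it takes a token from this place and puts it back.

\paragraph{Semilinear sets and bounded languages.}
A set is \emph{linear} if it has the form $\vec b+\N\vec p_1+\dots+\N\vec p_k$, and \emph{semilinear} if it is a finite union of linear sets. Semilinear sets are effectively the same as sets definable in Presburger arithmetic~\cite{GS66}.

By a \emph{bounded language} we mean a language $L=u_1^*u_2^*\cdots u_k^*$ with $u_i\in A^*$. We write $\post^L_A(\vec X)$ for the set of configurations reachable from $\vec X$ by a word in $L$. The relation ``$\vec x\xrightarrow{\sigma}\vec y$ for some $\sigma\in L$'' is effectively semilinear~\cite{FO97}. Hence so is $\post^L_A(\vec X)$ for semilinear $\vec X$.

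\paragraph{Petri sets.}
A \emph{Petri set} is a set of the form $\{\vec y\in\N^k\mid \vec x\reach(\vec y,\vec 0)\}$, given by a net of dimension at least $k$ and an initial configuration $\vec x$. By standard constructions, Petri sets include the semilinear sets and are effectively closed under intersection, $\post^*_A$ and $\pre^*_A$. These constructions generate vectors, run nets on copies of them, and compare copies by emptying them simultaneously. A finite control costs only three further places~\cite{HP79}.

\paragraph{Known results.}
We use the fast-growing functions $F_0(n)=n+1$ and $F_{k+1}(n)=F_k^{(n+1)}(n)$. A running time is \emph{Ackermannian} if it is bounded by $F_{f(n)}(f(n))$ for a primitive recursive $f$; see~\cite{Sch16}. Reachability between semilinear sets of configurations is decidable~\cite{May84} and Ackermann-complete~\cite{LS19,Ler21,CO21}. We need four further facts.

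\begin{fact}[{\cite[Theorem 9.3 and Section 8]{JL24}}]\label{fact:core}
Every semilinear set of configurations has an effectively constructible inductive semilinear core. Hence the home-space problem for semilinear sets is decidable. For a linear set, some semilinear core, not necessarily inductive, is computable in time $E(F_{8d+6}(E(n)))$. Here $n$ is the input size and $E$ is a fixed elementary function.
\end{fact}

\begin{fact}[{\cite[Theorem XIII.2]{Ler13b}, in the form used in~\cite[Section 10]{JL24}}]\label{fact:flat}
Let $\vec I,\vec H$ be semilinear with $\vec I\subseteq\pre^*_A(\vec H)$. Then there is a bounded language $L$ such that every configuration of $\vec I$ reaches $\vec H$ by a word in $L$.
\end{fact}

\begin{fact}[\cite{Ler19,Ler22a}]\label{fact:mutual}
The mutual reachability relation of a net is effectively semilinear. If $\vec x$ and $\vec y$ are mutually reachable, then $\vec x\xrightarrow{\sigma}\vec y$ for a word $\sigma$ with $|\sigma|\le c\cdot\|\vec y-\vec x\|$, where $c$ is an elementary function of the size of the net.
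\end{fact}

\begin{fact}[\cite{Hau90,GRE23,GCL25}]\label{fact:semilin}
It is decidable whether a given Petri set is semilinear. By~\cite{GCL25}, for a net of dimension $D$ and an input of size $n$ this can be done in time $F_{g(D)}(g(n))$, where $g$ is a fixed elementary function.
\end{fact}

The time bounds in Facts~\ref{fact:core} and~\ref{fact:semilin} are used only in Section~\ref{sec:complexity}.

\paragraph{Main results.}
The first theorem describes the long-run structure of an arbitrary net.

\begin{thm}\label{th:structure}
Given a Petri net $A$, one can effectively construct
\begin{enumerate}
\item a semilinear terminal set $\vec Z$;
\item a semilinear presentation of the relation $\join$ on $\vec Z$;
\item a bounded language $L$ such that, for every $\vec z\in\vec Z$, the set $\post^L_A(\vec z)$ is a home-space for $\vec z$.
\end{enumerate}
\end{thm}

From now on, $\Ends(\vec X)$ refers to this set $\vec Z$. The \emph{existence problem} is the following.
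\begin{quote}
\emph{Instance:} a Petri net $A$ and a semilinear set $\vec X$ of configurations.\\
\emph{Question:} does $\post^*_A(\vec X)$ contain a semilinear home-space for $\vec X$?
\end{quote}
The question in~\cite{JL24} is the case where $\vec X$ is a singleton.

\begin{thm}\label{th:char}
For a net $A$ and a semilinear set $\vec X$, the following are equivalent.
\begin{enumerate}
\item $\post^*_A(\vec X)$ contains a semilinear home-space for $\vec X$.
\item $\Ends(\vec X)$ is semilinear.
\item Whenever a set $\post^*_B(\vec Y)$, for a net $B$ and a semilinear $\vec Y$, is a home-space for $\vec X$ in $A$, so is $\post^L_B(\vec Y)$ for some bounded language $L$.
\end{enumerate}
These conditions are decidable. When they hold, a home-space as in (1) and the set $\Ends(\vec X)$ are effectively constructible.
\end{thm}

\begin{thm}\label{th:ack}
The existence problem is Ackermann-complete, even when $\vec X$ is a singleton.
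\end{thm}

\begin{exa}\label{ex:hp}
The net of Hopcroft and Pansiot~\cite{HP79} has places $1,2,3$ and control places $p,q$. Its actions are
\[
p+\vec e_3\to p+\vec e_2,\qquad p\to q,\qquad q+\vec e_2\to q+2\vec e_3,\qquad q\to p+\vec e_1 .
\]
Let $\vec x=p+\vec e_3$. The reachable configurations $\vec y$ that mark $p$ are those satisfying $1\le\vec y(2)+\vec y(3)\le 2^{\vec y(1)}$. The same exponential growth occurs from every reachable configuration, so none of them has a semilinear reachability set. Joinability therefore cannot be replaced by reachability in Theorem~\ref{th:structure}(2).

On the other hand, every reachable configuration can reach one that is at least $\vec x$. By Section~\ref{sec:ends}, only one end is then reachable from $\vec x$, and so $\post^*(\vec x)$ contains a semilinear home-space.

Now add the action $p\to\vec 0$. The reachable dead configurations form a non-semilinear set, and $\post^*(\vec x)$ no longer contains a semilinear home-space.
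\end{exa}

\section{The Existence Problem is Hard}\label{sec:hard}

Both results of this section rest on one observation. Suppose that every configuration reachable from $\vec x$ can reach a dead one. Then the home-spaces for $\vec x$ are exactly the supersets of the set of dead configurations reachable from $\vec x$.

\begin{prop}\label{prop:hard}
The semilinearity problem for Petri sets is polynomially reducible to the existence problem with singleton $\vec X$. In particular, the latter problem is Ackermann-hard.
\end{prop}

\begin{proof}
Let $\vec Y=\{\vec y\in\N^k\mid\vec x\reach(\vec y,\vec 0)\}$ be given by a net $B$ of dimension $D$. The net $A$ has three further places $r,s,t$ and the following actions:
\begin{itemize}
\item the actions of $B$, guarded by $r$;
\item $r\to s$;
\item $s+\vec e_i\to t$, for $k<i\le D$;
\item $t+\vec e_i\to t$, for $1\le i\le D$.
\end{itemize}
Every configuration reachable from $\vec x+r$ can reach a dead one. The set $\vec V$ of reachable dead configurations consists of all $(\vec y,\vec 0)+s$ with $\vec y\in\vec Y$, and possibly of $t$.

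If $\vec Y$ is semilinear, then $\vec V$ is a semilinear home-space contained in the reachability set. Conversely, let $\vec H$ be such a home-space. Then $\vec V$ is the intersection of $\vec H$ with the semilinear set of all dead configurations. Hence $\vec V$ and $\vec Y$ are semilinear.

For hardness, consider a reachability instance $\vec u,\vec v$ in some net. Guard its actions by a new marked place $c$, and add the action $c+\vec v\to\vec 0$. All places of the resulting net can be emptied exactly when $\vec u\reach\vec v$. Put this net next to the net of Example~\ref{ex:hp}, and let the places of the latter be the first $k$ places. The resulting Petri set is non-semilinear if $\vec u\reach\vec v$, and empty otherwise.
\end{proof}

By Proposition~\ref{prop:general}(3), the reachable ends determine all home-spaces. The next proposition shows that these sets of ends cannot be compared algorithmically.

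\begin{prop}
It is undecidable whether two configurations of a Petri net have the same home-spaces.
\end{prop}

\begin{proof}
Let $B_1,B_2$ be nets of the same dimension, with configurations $\vec y_1,\vec y_2$. Let $A$ have two further places $r_1,r_2$. For $i=1,2$, it has the actions of $B_i$ guarded by $r_i$, and the action $r_i\to\vec 0$. The home-spaces for $\vec y_i+r_i$ are the supersets of $\post^*_{B_i}(\vec y_i)\times\{(0,0)\}$. Equality of reachability sets is undecidable~\cite{Hac76}.
\end{proof}

\section{Effective Semilinear Ends}\label{sec:ends}

We fix a net $A$ of dimension $d$, and prove parts (1) and (2) of Theorem~\ref{th:structure}.

\subsection{Recoverable steps}

We say that $\vec x$ \emph{can cover} $\vec y$ if $\vec x\reach\vec y+\vec p$ for some $\vec p\in\N^d$. This relation contains reachability, and it is transitive by monotonicity. A step $\vec x\xrightarrow{a}\vec y$ is \emph{recoverable} if $\vec y$ can cover $\vec x$. We write $\vec x\rightsquigarrow\vec y$ if $\vec x\reach\vec y$ and $\vec y$ can cover $\vec x$.

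\begin{prop}\label{prop:steps}
An execution from $\vec x$ to $\vec y$ consists only of recoverable steps if, and only if, $\vec y$ can cover $\vec x$. Hence $\rightsquigarrow$ is the reflexive and transitive closure of the recoverable steps.
\end{prop}

\begin{proof}
If all steps are recoverable, then $\vec y$ can cover $\vec x$ by transitivity. Conversely, suppose that $\vec y$ can cover $\vec x$, and let $\vec u\to\vec v$ be a step of the execution. Then $\vec v$ reaches $\vec y$, which can cover $\vec x$, which reaches $\vec u$. So $\vec v$ can cover $\vec u$.
\end{proof}

\begin{lem}\label{lem:confl}
If $\vec x\rightsquigarrow\vec y_1$ and $\vec x\rightsquigarrow\vec y_2$, then $\vec y_1\rightsquigarrow\vec z$ and $\vec y_2\rightsquigarrow\vec z$ for some $\vec z$.
\end{lem}

\begin{proof}
For $i=1,2$ we have $\vec x\reach\vec y_i\reach\vec x+\vec p_i$ with $\vec p_i\in\N^d$. Put $\vec z=\vec x+\vec p_1+\vec p_2$. By monotonicity,
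\[
\vec y_1\reach\vec x+\vec p_1\reach\vec z
\qquad\text{and}\qquad
\vec y_2\reach\vec x+\vec p_2\reach\vec z .
\]
Since $\vec z\ge\vec x$ and $\vec x\reach\vec y_i$, the configuration $\vec z$ can cover both $\vec y_1$ and $\vec y_2$.
\end{proof}

Let $\equiv$ be the least equivalence on $\N^d$ that contains $\rightsquigarrow$. Lemma~\ref{lem:confl} yields the Church--Rosser property, by the usual induction on the length of a chain of $\rightsquigarrow$-pairs and their inverses:
\begin{equation}\label{eq:cr}
\vec x\equiv\vec y\quad\text{if, and only if,}\quad \vec x\rightsquigarrow\vec z\text{ and }\vec y\rightsquigarrow\vec z\text{ for some }\vec z .
\end{equation}

For an action $a$, let $\vec G_a$ be the set of configurations at which $a$ is enabled and yields a recoverable step. Let $\vec U$ be the set of configurations that enable some step that is not recoverable.

\begin{lem}\label{lem:effective}
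The following can be computed in elementary time:
\begin{enumerate}
\item a net $A^\circ$ of dimension $d$ whose reachability relation is $\equiv$;
\item a presentation of $\vec U$ as a finite union of linear sets.
\end{enumerate}
Moreover, the relation $\equiv$ is effectively semilinear.
\end{lem}

\begin{proof}
Let $A'$ extend $A$ by the actions $(\vec e_i,\vec 0)$ for $1\le i\le d$. Then $\vec y$ can cover $\vec x$ in $A$ exactly when $\vec y$ reaches $\vec x$ in $A'$. So a step $\vec x\xrightarrow{a}\vec y$ of $A$ is recoverable exactly when $\vec x$ and $\vec y$ are mutually reachable in $A'$.

Here $\vec y-\vec x=\vec a_+-\vec a_-$. By Fact~\ref{fact:mutual}, there is a number $\ell$, elementary in the size of $A$, such that
\[
\vec G_a=\{\vec x\mid \vec x\xrightarrow{a\sigma}\vec x\text{ for some }\sigma\in(A')^*\text{ with }|\sigma|\le\ell\}.
\]
A fixed word $a\sigma$ with total effect zero contributes the upward closure of one easily computed vector. Hence $\vec G_a$ is upward closed, and its minimal elements are computable in elementary time.

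For each action $a$ and each minimal $\vec m\in\vec G_a$, put the action $(\vec m,\vec m-\vec a_-+\vec a_+)$ and its reverse into $A^\circ$. The steps of $A^\circ$ are exactly the recoverable steps of $A$ and their reverses. By Proposition~\ref{prop:steps}, its reachability relation is $\equiv$. This relation is symmetric, so it equals the mutual reachability relation of $A^\circ$. It is therefore effectively semilinear by Fact~\ref{fact:mutual}.

Finally, $\vec U=\bigcup_{a\in A}\bigl(\{\vec x\mid\vec x\ge\vec a_-\}\smallsetminus\vec G_a\bigr)$. This is a Boolean combination of conditions $\vec x(i)\ge c$, where all constants $c$ are below some elementary bound $b$. Membership in $\vec U$ thus depends only on the values $\min(\vec x(i),b)$. So $\vec U$ is a union of at most $(b+1)^d$ linear sets whose periods are unit vectors, and these sets can be listed in elementary time.
\end{proof}

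\subsection{Stable configurations}

We call a configuration \emph{stable} if all executions from it consist only of recoverable steps. The stable configurations form the set
\[
\St=\N^d\smallsetminus\pre^*(\vec U).
\]

\begin{lem}\label{lem:stable}
The set $\St$ is terminal. On this set, the relations $\join$ and $\equiv$ coincide.
\end{lem}

\begin{proof}
The set is inductive by definition. If $\vec x$ is stable, then $\vec x\reach\vec y$ is equivalent to $\vec x\rightsquigarrow\vec y$. So $\vec x$ is confluent by Lemma~\ref{lem:confl}. By~\eqref{eq:cr}, two stable configurations are joinable exactly when they are related by $\equiv$.

It remains to show that every configuration can reach a stable one. Let $\Cov(\vec x)$ be the downward closed set of configurations that $\vec x$ can cover. Suppose that $\vec x$ is not stable. By Proposition~\ref{prop:steps}, it reaches some $\vec y$ that cannot cover $\vec x$. Then $\Cov(\vec y)\subseteq\Cov(\vec x)$, and $\vec x$ belongs to $\Cov(\vec x)\smallsetminus\Cov(\vec y)$.

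By Dickson's lemma, there is no infinite strictly decreasing sequence of downward closed subsets of $\N^d$. Repeating the argument therefore leads to a stable configuration.
\end{proof}

We do not claim that $\St$ is semilinear, but a core provides a large enough semilinear part of it.

\begin{proof}[Proof of Theorem~\ref{th:structure}(1) and (2)]
By Lemma~\ref{lem:effective} and Fact~\ref{fact:core}, we can construct an inductive semilinear core $\vec Z$ for $\vec U$. By the definition of a core,
\[
\vec Z\subseteq\St\subseteq\pre^*(\vec Z).
\]
By Lemma~\ref{lem:stable}, all configurations of $\vec Z$ are confluent, and every configuration can reach $\vec Z$. Hence $\vec Z$ is terminal. Joinability on $\vec Z$ is the restriction of $\equiv$, which is effectively semilinear by Lemma~\ref{lem:effective}.
\end{proof}

\section{Decidability of the Existence Problem}\label{sec:decid}

The next lemma turns a semilinear set of ends into a semilinear set of reachable representatives.

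\begin{lem}\label{lem:flat}
Let $A,B$ be nets of dimension $d$, and let $\vec W,\vec Y\subseteq\N^d$ be semilinear. It is decidable whether
\begin{equation}\label{eq:incl}
\vec W\subseteq\pre^*_A(\post^*_B(\vec Y)).
\end{equation}
If this holds, one can construct a bounded language $L\subseteq B^*$ with $\vec W\subseteq\pre^*_A(\post^L_B(\vec Y))$.
\end{lem}

\begin{proof}
We define a net $N$ with two further places $r,s$. It has the actions of $A$ guarded by $r$, the action $r\to s$, and the reversed actions $(\vec b_+,\vec b_-)$ of $B$ guarded by $s$. Then $\vec w+r$ reaches $\vec y+s$ in $N$ exactly when $\post^*_A(\vec w)$ and $\post^*_B(\vec y)$ intersect. So~\eqref{eq:incl} is equivalent to $\vec W+r\subseteq\pre^*_N(\vec Y+s)$.

We run two searches in parallel. The first looks for some $\vec w\in\vec W$ such that $\vec w+r$ cannot reach $\vec Y+s$. Each candidate is tested by the reachability algorithm. The second looks for a bounded language $u_1^*\cdots u_k^*$ over $N$ by which every configuration of $\vec W+r$ reaches $\vec Y+s$. Each candidate is tested in Presburger arithmetic. By Fact~\ref{fact:flat}, exactly one of the searches succeeds.

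Suppose that the second one does. Let $h\colon N^*\to B^*$ be the morphism that maps the reversed copy of each $b\in B$ to $b$ and erases the other actions. Let $v_i$ be the mirror image of $h(u_i)$, and put $L=v_k^*\cdots v_1^*$.

Consider an execution from $\vec w+r$ to $\vec y+s$ labelled by $\sigma\in u_1^*\cdots u_k^*$. Let $\vec v+r\to\vec v+s$ be its switching step. Then $\vec w$ reaches $\vec v$ in $A$. Moreover, $\vec y$ reaches $\vec v$ in $B$ by the mirror image of $h(\sigma)$, and this word belongs to $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}(3)]
Let $\hat A$ be the net of dimension $2d$ that runs $A$ on the first $d$ places and never touches the others. Put
\[
\vec Y=\{(\vec z,\vec z)\mid\vec z\in\vec Z\},\qquad
\vec W=\{(\vec z',\vec z)\in\vec Z\times\vec Z\mid\vec z'\join\vec z\}.
\]
Both sets are effectively semilinear, and $\vec W\subseteq\pre^*_{\hat A}(\post^*_{\hat A}(\vec Y))$. Lemma~\ref{lem:flat} gives a bounded language $L$ such that $\vec z'$ can reach $\post^L_A(\vec z)$ for all $(\vec z',\vec z)\in\vec W$. This applies in particular to every $\vec z'$ reachable from $\vec z\in\vec Z$.
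\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
$(1)\Rightarrow(2)$. Let $\vec H\subseteq\post^*_A(\vec X)$ be a semilinear home-space for $\vec X$. By Proposition~\ref{prop:general}(4), we have $\Ends(\vec X)=[\vec Z\cap\vec H]$. This set is Presburger-definable by Theorem~\ref{th:structure}.

$(2)\Rightarrow(3)$. Let $\post^*_B(\vec Y)$ be a home-space for $\vec X$. By Proposition~\ref{prop:general}(3), the semilinear set $\vec W=\Ends(\vec X)$ satisfies~\eqref{eq:incl}. Lemma~\ref{lem:flat} gives a bounded $L$ with $\Ends(\vec X)\subseteq\pre^*_A(\post^L_B(\vec Y))$. By Proposition~\ref{prop:general}(3) again, $\post^L_B(\vec Y)$ is a home-space for $\vec X$.

$(3)\Rightarrow(1)$. The set $\post^*_A(\vec X)$ is a home-space for $\vec X$. So we can take $B=A$ and $\vec Y=\vec X$, and recall that $\post^L_A(\vec X)$ is semilinear.

The set $\Ends(\vec X)=\vec Z\cap\pre^*_A(\post^*_A(\vec X))$ is an effectively given Petri set. Hence (2) is decidable by Fact~\ref{fact:semilin}.

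When the conditions hold, we enumerate bounded languages $L$ until $\vec H=\post^L_A(\vec X)$ is a home-space for $\vec X$. Each test is effective by Fact~\ref{fact:core}, and the search ends by (3). Then $\Ends(\vec X)=[\vec Z\cap\vec H]$ can be constructed as well.
\end{proof}

\section{Complexity of the Existence Problem}\label{sec:complexity}

Fact~\ref{fact:core} gives no time bound for the inductive core $\vec Z$. We therefore use an algorithm that does not compute $\vec Z$. It passes through the cores of linear sets one after another, as in~\cite[Proposition 2.1]{JL24}.

Let $A,\vec X$ be an instance of size $n$. By Lemma~\ref{lem:effective}, we have $\vec U=\vec U_1\cup\dots\cup\vec U_m$ with linear sets $\vec U_i$, where $m$ is elementary in $n$. Let $\vec C_i$ be a semilinear core for $\vec U_i$. Let $\vec K$ be the set of last configurations of the executions
\[
\vec x_0\reach\vec x_1\reach\cdots\reach\vec x_m,
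\qquad \vec x_0\in\vec X,\quad \vec x_i\in\vec C_i\ \ (1\le i\le m).
\]
If $m=0$, we put $\vec K=\post^*(\vec X)$. For a set $\vec V$, let $\vec V^{\equiv}$ be the union of the $\equiv$-classes that meet $\vec V$.

\begin{prop}\label{prop:K}
The set $\Ends(\vec X)$ is semilinear if, and only if, $\vec K^{\equiv}$ is semilinear.
\end{prop}

\begin{proof}
Put $\vec R=\St\cap\post^*(\vec X)$. In an execution as above, $\vec x_i$ cannot reach $\vec U_i$, and neither can $\vec x_m$. Hence $\vec K\subseteq\vec R$.

Conversely, a configuration of $\vec R$ cannot reach $\vec U_1$, so it reaches some $\vec x_1\in\vec C_1$. This configuration is stable again, so it reaches some $\vec x_2\in\vec C_2$, and so on. Thus every configuration of $\vec R$ reaches $\vec K$. It also reaches $\vec Z\cap\post^*(\vec X)$, which is a subset of $\vec R$.

Executions from stable configurations stay in one $\equiv$-class. Therefore
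\[
\vec K^{\equiv}=\vec R^{\equiv}=(\vec Z\cap\post^*(\vec X))^{\equiv}.
\]
By Proposition~\ref{prop:general}(2) and Lemma~\ref{lem:stable}, it follows that $\Ends(\vec X)=\vec Z\cap\vec K^{\equiv}$ and $\vec K^{\equiv}=\Ends(\vec X)^{\equiv}$. The claim follows, since $\vec Z$ and $\equiv$ are semilinear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ack}]
The lower bound is Proposition~\ref{prop:hard}. For the upper bound, we compute $A^\circ$, the sets $\vec U_i$, and their cores $\vec C_i$. By Lemma~\ref{lem:effective} and Fact~\ref{fact:core}, this takes time $E'(F_{8d+6}(E'(n)))$ for an elementary function $E'$.

We present $\vec K^{\equiv}$ as a Petri set by a net with $m+1$ blocks of $d$ places and a finite control. It works in four phases.
\begin{enumerate}
\item It generates the same vector of $\vec X$ in all blocks.
\item It runs $A$ on all active blocks simultaneously. The first $m$ blocks are deactivated one after another, and the last block stops together with the $m$th one. If $m=0$, the only block stops at an arbitrary moment.
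\item For each $i\le m$, it subtracts a vector of $\vec C_i$ from the $i$th block.
\item It runs $A^\circ$ on the last block, and then removes the tokens that encode the control.
\end{enumerate}
The contents of the last block that can be reached with all other places empty are exactly the elements of $\vec K^{\equiv}$.

The dimension $D$ of this net is elementary in $n$. Its size is elementary in $F_{8d+6}(E'(n))$. By Fact~\ref{fact:semilin}, the semilinearity of $\vec K^{\equiv}$ can thus be decided in time $F_{f(n)}(f(n))$ for an elementary $f$. By Proposition~\ref{prop:K} and Theorem~\ref{th:char}, this decides the instance.
\end{proof}

\section{Home-Spaces That Are Not Semilinear}\label{sec:targets}

It is undecidable whether $\post^*_B(\vec y)$ is a home-space for a configuration of another net $A$~\cite[Proposition 4.2]{JL24}. This undecidability is confined to the negative instances of the existence problem.

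\begin{thm}
Suppose that $A,\vec X$ satisfy the decidable conditions of Theorem~\ref{th:char}. Given $A$, $\vec X$, a net $B$ and a semilinear set $\vec Y$, one can decide whether $\post^*_B(\vec Y)$ is a home-space for $\vec X$ in $A$.
\end{thm}

\begin{proof}
We construct $\vec W=\Ends(\vec X)$ by Theorem~\ref{th:char}. By Proposition~\ref{prop:general}(3), the question is whether~\eqref{eq:incl} holds. This is decidable by Lemma~\ref{lem:flat}.
\end{proof}

The assumption holds, for instance, when only finitely many ends are reachable from $\vec X$, since each end is semilinear. It also holds when $\vec X\subseteq\St$, since then $\Ends(\vec X)=\vec Z\cap\vec X^{\equiv}$.

For targets defined in terms of the net $A$ itself, no assumption is needed. The formulas of the logic EF are given by
\[
\varphi::=\vec S\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle a\rangle\varphi\mid\mathsf{EF}\,\varphi ,
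\]
where $\vec S$ is a semilinear set and $a\in A$. The formula $\langle a\rangle\varphi$ holds when an $a$-step leads to a configuration satisfying $\varphi$. The formula $\mathsf{EF}\,\varphi$ holds when such a configuration is reachable. Membership in the set $\sem{\varphi}$ of configurations satisfying $\varphi$ is undecidable~\cite{Esp97}. Nevertheless, each formula becomes semilinear on a suitable terminal set.

\begin{thm}
Given $A$ and $\varphi$, one can construct a semilinear terminal set $\vec Z_\varphi$ and a semilinear presentation of $\vec H_\varphi=\sem{\varphi}\cap\vec Z_\varphi$. Consequently, it is decidable whether $\sem{\varphi}$ is a home-space for a given semilinear set $\vec X$.
\end{thm}

\begin{proof}
We use induction on $\varphi$. For a semilinear atom we take $\vec Z$. For $\neg\psi$ and $\langle a\rangle\psi$ we keep $\vec Z_\psi$; in the second case we use that it is inductive. For a conjunction we intersect the two terminal sets. In all these cases $\vec H_\varphi$ is Presburger-definable from the sets already constructed.

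Let $\varphi=\mathsf{EF}\,\psi$. By Fact~\ref{fact:core}, we construct an inductive semilinear core $\vec C$ for $\vec H_\psi$, and an inductive semilinear core $\vec C'$ for $\vec C$. A configuration that cannot reach $\vec C$ can reach $\vec C'$. Hence $\vec Z_\varphi=\vec Z_\psi\cap(\vec C\cup\vec C')$ is terminal.

Since $\vec Z_\psi$ is inductive, its configurations satisfy $\varphi$ exactly when they can reach $\vec H_\psi$. No configuration of $\vec C$ can do so. Every configuration of $\vec C'$ can, since otherwise it would reach $\vec C$. Thus $\vec H_\varphi=\vec Z_\psi\cap\vec C'$.

Finally, $\vec Z_\varphi$ is inductive and reachable from everywhere. So $\sem{\varphi}$ is a home-space for $\vec X$ exactly when $\vec H_\varphi$ is one, and this is decidable by Fact~\ref{fact:core}.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The ends separate two aspects of the long-run behaviour of a Petri net. The collection of all ends always has a Presburger description. The part of it that is reachable from a given configuration can encode an arbitrary Petri set. Both the failure of semilinear home-spaces and the undecidability result of~\cite{JL24} come from the second aspect.

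Our results have two limits. We give no bound on the sizes of the set $\vec Z$, of the language $L$, or of the semilinear home-space that we construct. The Ackermannian bound concerns only the decision problem. We also do not treat the two-net version of the existence problem when $\Ends(\vec X)$ is not semilinear. That version asks whether $\post^*_B(\vec Y)$ contains a semilinear home-space for $\vec X$ in $A$.

\begin{thebibliography}{GRE23}

\bibitem[BE16]{BE16} E.~Best and J.~Esparza. Existence of home states in Petri nets is decidable. \emph{Inf. Process. Lett.}, 116(6), 2016.

\bibitem[CO21]{CO21} W.~Czerwi\'nski and {\L}.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. In \emph{FOCS}, 2021.

\bibitem[Esp97]{Esp97} J.~Esparza. Decidability of model checking for infinite-state concurrent systems. \emph{Acta Informatica}, 34(2), 1997.

\bibitem[FJ89]{FJ89} D.~de Frutos Escrig and C.~Johnen. Decidability of home space property. Technical report, LRI, Universit\'e Paris-Sud, 1989.

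\bibitem[FO97]{FO97} L.~Fribourg and H.~Ols\'en. Proving safety properties of infinite state systems by compilation into Presburger arithmetic. In \emph{CONCUR}, 1997.

\bibitem[GCL25]{GCL25} R.~Guttenberg, W.~Czerwi\'nski, and S.~Lasota. Reachability and related problems in vector addition systems with nested zero tests. In \emph{LICS}, 2025.

\bibitem[GRE23]{GRE23} R.~Guttenberg, M.~Raskin, and J.~Esparza. Geometry of reachability sets of vector addition systems. In \emph{CONCUR}, 2023.

\bibitem[GS66]{GS66} S.~Ginsburg and E.~H.~Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.}, 16(2), 1966.

\bibitem[Hac76]{Hac76} M.~Hack. The equality problem for vector addition systems is undecidable. \emph{Theor. Comput. Sci.}, 2(1), 1976.

\bibitem[Hau90]{Hau90} D.~Hauschildt. \emph{Semilinearity of the Reachability Set is Decidable for Petri Nets}. PhD thesis, University of Hamburg, 1990.

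\bibitem[HP79]{HP79} J.~E.~Hopcroft and J.-J.~Pansiot. On the reachability problem for 5-dimensional vector addition systems. \emph{Theor. Comput. Sci.}, 8, 1979.

\bibitem[JL24]{JL24} P.~Jan\v{c}ar and J.~Leroux. On the home-space problem for Petri nets and its Ackermannian complexity. \emph{Log. Methods Comput. Sci.}, 20(4:23), 2024.

\bibitem[Ler13a]{Ler13a} J.~Leroux. Vector addition system reversible reachability problem. \emph{Log. Methods Comput. Sci.}, 9(1), 2013.

\bibitem[Ler13b]{Ler13b} J.~Leroux. Presburger vector addition systems. In \emph{LICS}, 2013.

\bibitem[Ler19]{Ler19} J.~Leroux. Distance between mutually reachable Petri net configurations. In \emph{FSTTCS}, 2019.

\bibitem[Ler21]{Ler21} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. In \emph{FOCS}, 2021.

\bibitem[Ler22a]{Ler22a} J.~Leroux. Compiling Petri net mutual reachability in Presburger. arXiv preprint, 2022.

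\bibitem[Ler22b]{Ler22b} J.~Leroux. State complexity of protocols with leaders. In \emph{PODC}, 2022.

\bibitem[LS19]{LS19} J.~Leroux and S.~Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. In \emph{LICS}, 2019.

\bibitem[May84]{May84} E.~W.~Mayr. An algorithm for the general Petri net reachability problem. \emph{SIAM J. Comput.}, 13(3), 1984.

\bibitem[Sch16]{Sch16} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Trans. Comput. Theory}, 8(1), 2016.

\end{thebibliography}

\end{document}
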